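\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=158mm,textheight=240mm,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.15em,itemsep=0.25em,topsep=0.4em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title[A short proof for equidistant affine subspaces]{Equidistant Affine Subspaces:\\A Short Proof of a Single-Exponential Bound}
\author{Claude}
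\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many affine $k$-planes in $\R^n$ can be pairwise at distance one?
Li bounded their number by $2^{2^{3m}}$, where $m=(k+1)(n-k)$, using
quantitative decompositions of real algebraic sets into Nash manifolds.
We give a short, self-contained proof of the stronger bound
\[
 (n-k+1)(4h+5)^{hm},\qquad h=\min\{k,n-k-1\}.
\]
It uses only linear algebra and the existence of a minimum of a coercive
function. The decompositions are replaced by a covering theorem: if a real
algebraic set in $\R^m$ is defined in degree $D$, then it is covered by the
algebraic closures of at most $(2D+1)^m$ arbitrarily small pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Two affine subspaces $L,L'$ of $\R^n$ have \emph{separation distance}
\[
 d(L,L')=\inf\{\norm{p-p'}\mid p\in L,\ p'\in L'\}.
\]
Given $0\leqslant k<n$, let $\cN(k,n)$ be the supremum of the sizes of the
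finite families of affine $k$-planes in $\R^n$ in which any two distinct
members have separation distance one.

The extreme cases $\cN(0,n)=n+1$ and $\cN(n-1,n)=2$ are elementary.
Littlewood's question on mutually touching congruent cylinders
\cite{Littlewood} concerns $\cN(1,3)$. Boz\'oki, Lee, and R\'onyai
\cite{BLR} found seven such cylinders, H\"ofer \cite{Hoefer} excluded ten by
linear algebra, and Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer
\cite{KLMRS} excluded eight with computer assistance. For lines in any
dimension, Solymosi and Zahl \cite{SZ} obtained
$\cN(1,n)\leqslant4n\,7^{2n-3}$ from the Milnor--Thom theorem.

The general case is due to Li, who gave two proofs, both with
double-exponential bounds. Each partitions an auxiliary real algebraic set
into connected Nash submanifolds and applies the analytic identity principle
on every piece. In \cite{Li1} the pieces are counted through the
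Gabrielov--Vorobjov stratification and bounds on sign conditions. In
\cite{Li2} they come from a cylindrical decomposition with explicit
constants. We show that no such partition is needed.

\subsection{Explicit upper bounds}
Throughout, we write
\begin{equation}\label{eq:m-h}
 m=(k+1)(n-k),\qquad h=\min\{k,n-k-1\}.
\end{equation}

\begin{theorem}[Single-exponential bound]\label{thm:main}
If $0\leqslant k<n$, then
\begin{equation}\label{eq:new-bound}
 \cN(k,n)\leqslant(n-k+1)(4h+5)^{hm}.
\end{equation}
Consequently,
\begin{equation}\label{eq:old-bound}
 \cN(k,n)\leqslant\binom nk(n-k+1)(32n)^{\,h(4^m-1)/3}
 \leqslant2^{\,2^{\,3m}},
\end{equation}
and no infinite family of affine $k$-planes in $\R^n$ has all its pairwise
separation distances equal to the same positive number.
\end{theorem}

The consequence is the main theorem of \cite{Li2} (Theorem~1.1 there).
The logarithm of the bound \eqref{eq:new-bound} is $O(n^3\log n)$, uniformly
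in $k$. The reduction, product, and stability theorems of \cite{Li2} are
separate results, and we do not treat them.

\subsection{The method and its sources}
We keep the outer framework of the earlier proofs. The description of unit
distance by Gram determinants, and its extension to a restricted Zariski
closure, come from Solymosi and Zahl \cite{SZ}. The induction on the
dimension of the sum of two direction spaces, driven by the behaviour of
nearby pairs of planes, is Li's \cite{Li1,Li2}.

The change is in the inductive step. The dimension in question drops on
every small piece of the auxiliary algebraic set, for a trivial reason. The
drop is a polynomial condition, so it persists on the algebraic closure of
the piece. It therefore suffices to cover the set by few such closures,
which is done in Theorem~\ref{thm:cover}. Smoothness and connectedness play
no role.

Theorem~\ref{thm:cover} is in substance a bound on the number of irreducible
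components of a real algebraic set. Single-exponential bounds of that kind,
with unspecified constants, go back to Roy and Vorobjov \cite{RV}. Our direct
proof combines two familiar devices. One is to add high even powers of the
variables to a polynomial, so that the equations of its critical points
reduce every monomial to a fixed finite list; see \cite[Chapter~12]{BPR} and
\cite{HJ}. The other is to study a real algebraic set through its points
nearest to an auxiliary point, as in \cite{Seidenberg,DHOST}. The citations
record the origin of ideas, and none of the cited results is assumed below.

\subsection{Organization}
Section~\ref{sec:kernels} introduces coordinates and the distance kernels,
and Section~\ref{sec:closure} the closure operation.
Section~\ref{sec:cover} proves the covering theorem.
Sections~\ref{sec:descent} and~\ref{sec:recursion} deduce the rank descent and
Theorem~\ref{thm:main}. Section~\ref{sec:discussion} comments on the strength
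of the bound.

\section{A graph chart and the distance kernels}\label{sec:kernels}

Any finite family of affine $k$-planes fits into one chart. Indeed, its
finitely many direction spaces $U$ have a common complement $W$ of dimension
$n-k$: start from $W=0$ and, while $\dim W<n-k$, adjoin a vector outside all
the proper subspaces $W+U$. In orthonormal coordinates with
$W=\{0\}\times\R^{n-k}$, every member of the family is a graph
\[
 L_x=\{(u,Bu+b)\mid u\in\R^k\},\qquad
 x=(B,b)\in\R^{(n-k)\times k}\times\R^{n-k}=\R^m.
\]
For $x=(B,b)$ and $y=(C,c)$ in $\R^m$, let
\[
 A=A(x,y)=\begin{pmatrix}I_k&I_k\\B&C\end{pmatrix},\qquad
 w=w(x,y)=\begin{pmatrix}0\\c-b\end{pmatrix}.
\]
The column space $\im A$ is the sum of the directions of $L_x$ and $L_y$,
and $w$ joins a point of $L_x$ to a point of $L_y$. Hence
\begin{equation}\label{eq:distance}
 d(L_x,L_y)=\dist(w,\im A),\qquad \norm w\leqslant\norm{x-y}.
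\end{equation}

We call $X\subset\R^m$ \emph{equidistant} if $d(L_x,L_y)=1$ for all distinct
$x,y\in X$. We say that $X$ has \emph{rank at most $\rho$} if
$\rank A(x,y)\leqslant\rho$ for all $x,y\in X$. Note that $\rank A(x,x)=k$.
Since positive distance forces $\im A\neq\R^n$, every equidistant set has
rank at most $\min\{2k,n-1\}=k+h$.

For a nonempty set $J\subset\{1,\ldots,2k\}$, let $A_J$ consist of the
columns of $A$ indexed by $J$, and define the polynomials
\[
 E_J(x,y)=\det\bigl(A_J\T A_J\bigr),\qquad
 F_J(x,y)=\det\bigl([A_J,w]\T[A_J,w]\bigr)-E_J(x,y).
\]
A Gram determinant is the squared volume of a parallelepiped. Thus
$E_J\neq0$ exactly when the columns of $A_J$ are independent, and the rule
``volume equals base times height'' gives, for all $x,y\in\R^m$,
\begin{equation}\label{eq:factor}
 F_J=E_J\cdot\bigl(\dist(w,\im A_J)^2-1\bigr).
\end{equation}

\begin{lemma}[Distance kernels]\label{lem:kernels}
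Let $k<\rho\leqslant k+h$ and $|J|=\rho$.
\begin{enumerate}
\item If $X$ is equidistant and has rank at most $\rho$, then $F_J$ vanishes
on $X\times X$.
\item If $F_J(x,y)=0$ and $\norm{x-y}<1$, then $E_J(x,y)=0$.
\item Both $E_J$ and $F_J$ have degree at most $2h+2$ in $x$ and at most
$2h+2$ in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,y\in X$. By \eqref{eq:factor} we may assume $E_J(x,y)\neq0$. Then
$A_J$ has rank $\rho$, so $\im A_J=\im A$. Also $x\neq y$, because $\rho>k$.
By \eqref{eq:distance}, the second factor in \eqref{eq:factor} equals
$d(L_x,L_y)^2-1=0$.

(ii) The second factor in \eqref{eq:factor} is at most $\norm w^2-1<0$.

(iii) By the Cauchy--Binet formula, both Gram determinants are sums of squares
of minors of $[A,w]$. The entries of this matrix have degree at most one, and
$x$ appears in only $k+1$ columns and only $n-k$ rows. Each minor therefore
has degree at most $\min\{k+1,n-k\}=h+1$ in $x$. The same holds for $y$.
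\end{proof}

\section{Restricted Zariski closure}\label{sec:closure}

For $S\subset\R^m$ and an integer $D\geqslant1$, let $\cl_D S\subset\R^m$ be
the common zero set of all real polynomials of degree at most $D$ that vanish
on $S$. It contains $S$. The next observation is a variant of
\cite[Lemma~3.1]{SZ}.

\begin{lemma}[Propagation]\label{lem:propagation}
Let $K(x,y)$ be a polynomial of degree at most $D$ in $x$ and at most $D$ in
$y$. If $K$ vanishes on $S\times S$, then it vanishes on
$\cl_DS\times\cl_DS$.
\end{lemma}

\begin{proof}
For $x\in S$, the polynomial $K(x,\cdot)$ vanishes on $S$, hence on $\cl_DS$.
So for $y\in\cl_DS$, the polynomial $K(\cdot,y)$ vanishes on $S$, hence on
$\cl_DS$.
\end{proof}

\section{An explicit covering bound}\label{sec:cover}

In this section $m$ and $D$ are arbitrary positive integers, $q=2D+2$, and
$\norm{\cdot}_q$ is the $\ell^q$ norm on $\R^m$. Given a real polynomial $P$
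on $\R^m$ and parameters $z\in\R^m$, $t\in\R$, put
\begin{equation}\label{eq:H}
 H_{z,t}(y)=\norm{y-z}_q^q+tP(y)=\sum_{l=1}^m(y_l-z_l)^q+tP(y).
\end{equation}

\begin{lemma}[A relation at critical points]\label{lem:relation}
Suppose $\deg P\leqslant2D$, and let $g_1,\ldots,g_N\in\R[y]$ be polynomials
of any degrees, with $N>(2D+1)^m$. There are polynomials
$c_1,\ldots,c_N\in\R[z,t]$, not all zero, such that
\begin{equation}\label{eq:relation}
 \sum_{j=1}^Nc_j(z,t)\,g_j(y)=0
 \qquad\text{whenever }\nabla H_{z,t}(y)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\R[z,t]$, and work in $R[y]$ modulo the ideal generated by
\[
 \frac1q\,\frac{\partial H_{z,t}}{\partial y_l}
 =y_l^{2D+1}+(\text{terms of total degree at most $2D$ in $y$}),
 \qquad1\leqslant l\leqslant m.
\]
A monomial divisible by some $y_l^{2D+1}$ is congruent to a polynomial of
smaller total degree in $y$. By induction on that degree, each $g_j$ is
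congruent to an $R$-linear combination $\tilde g_j$ of the $(2D+1)^m$
monomials in $y$ with all exponents at most $2D$. As $N>(2D+1)^m$, the
$\tilde g_j$ are linearly dependent over the fraction field of $R$. Clearing
denominators gives $\sum_jc_j\tilde g_j=0$ with $c_j\in R$ not all zero. Then
$\sum_jc_jg_j$ lies in the ideal, which proves \eqref{eq:relation}.
\end{proof}

\begin{theorem}[Covering by closures of neighbourhoods]\label{thm:cover}
Let $Z\subset\R^m$ be the common zero set of a family of real polynomials of
degree at most $D$. For each $p\in Z$, let $Y_p$ be a neighbourhood of $p$ in
$Z$ for the Euclidean topology. Then $Z$ is covered by at most $(2D+1)^m$ of
the sets $\cl_DY_p$.
\end{theorem}

\begin{proof}
Suppose not, and let $N=(2D+1)^m+1$. We can then choose
$p_1,\ldots,p_N\in Z$ successively so that $p_j\notin\cl_DY_{p_i}$ for $i<j$.
For each $i<j$, some polynomial vanishes on $Y_{p_i}$ but not at $p_j$.
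Multiplying these over $i<j$, and taking $g_1=1$, we get polynomials $g_j$
with
\begin{equation}\label{eq:triangular}
 g_j(p_j)\neq0,\qquad g_j=0\ \text{ on }Y_{p_i}\quad(i<j).
\end{equation}
Let $P$ be the sum of the squares of a basis for the linear span of the
polynomials defining $Z$. Then $P\geqslant0$, $\deg P\leqslant2D$, and
$Z=\{P=0\}$. Take $c_1,\ldots,c_N$ from Lemma~\ref{lem:relation}. Let $e$ be
the largest power of $t$ occurring in any $c_j$, let $a_j(z)$ be the
coefficient of $t^e$ in $c_j$, and let $i$ be the least index for which $a_i$
is not the zero polynomial.

Choose $\delta>0$ so small that every $y\in Z$ with $\norm{y-p_i}_q<2\delta$
lies in $Y_{p_i}$ and satisfies $g_i(y)\neq0$. A nonzero polynomial does not
vanish on an open ball, so we can fix $z\in\R^m$ with
\[
 \norm{z-p_i}_q<\delta,\qquad a_i(z)\neq0.
\]
For $t=1,2,\ldots$, the function $H_{z,t}$ tends to $+\infty$ at infinity, so
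it attains its minimum on $\R^m$ at some point $y^{(t)}$. Comparison with
$p_i$ gives
\[
 \norm{y^{(t)}-z}_q^q+tP(y^{(t)})\leqslant H_{z,t}(p_i)=\norm{p_i-z}_q^q.
\]
Thus the points $y^{(t)}$ are bounded and $P(y^{(t)})\to0$. A subsequence
converges to a point $y^*\in Z$ with
$\norm{y^*-z}_q\leqslant\norm{p_i-z}_q$. Then $\norm{y^*-p_i}_q<2\delta$, so
$y^*\in Y_{p_i}$ and $g_i(y^*)\neq0$.

Each $y^{(t)}$ is a critical point of $H_{z,t}$, so it satisfies
\eqref{eq:relation}. Divide that relation by $t^e$ and pass to the limit along
the subsequence to obtain
\[
 \sum_{j=1}^Na_j(z)\,g_j(y^*)=0.
\]
The terms with $j<i$ vanish by the choice of $i$, and those with $j>i$ vanish
by \eqref{eq:triangular}. The remaining term $a_i(z)g_i(y^*)$ is nonzero, a
contradiction.
\end{proof}

\section{Rank descent}\label{sec:descent}

We return to the notation \eqref{eq:m-h}.

\begin{proposition}[Descent by one rank]\label{prop:descent}
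Let $k<\rho\leqslant k+h$. Every equidistant set $X\subset\R^m$ of rank at
most $\rho$ is a union of at most $(4h+5)^m$ subsets of rank at most
$\rho-1$.
\end{proposition}

\begin{proof}
Put $D=2h+2$ and $Z=\cl_DX$. For $p\in Z$, put
\[
 Y_p=\{x\in Z\mid\norm{x-p}<\tfrac12\},\qquad V_p=\cl_DY_p.
\]
Let $|J|=\rho$. By Lemma~\ref{lem:kernels}(iii), Lemma~\ref{lem:propagation}
applies to both $F_J$ and $E_J$. The kernel $F_J$ vanishes on $X\times X$ by
Lemma~\ref{lem:kernels}(i), and hence on $Z\times Z$. So $E_J$ vanishes on
$Y_p\times Y_p$ by Lemma~\ref{lem:kernels}(ii), and hence on $V_p\times V_p$.

As $J$ was arbitrary, no $\rho$ columns of $A(x,y)$ are independent when
$x,y\in V_p$. In other words, $V_p$ has rank at most $\rho-1$. By
Theorem~\ref{thm:cover}, at most $(2D+1)^m=(4h+5)^m$ of the sets $V_p$ cover
$Z$. Their intersections with $X$ are the required subsets.
\end{proof}

\section{The recursion and proof of the main theorem}\label{sec:recursion}

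The descent ends with the classical bound for equilateral sets.

\begin{lemma}[Parallel planes]\label{lem:parallel}
An equidistant set of rank at most $k$ has at most $n-k+1$ elements.
\end{lemma}

\begin{proof}
All the planes have the same direction $U$. Any $s+1$ of them meet $U^\perp$
in points $v_0,\ldots,v_s$ at mutual distance one. The Gram matrix of
$v_1-v_0,\ldots,v_s-v_0$ has diagonal entries $1$ and all other entries
$\frac12$, so it is positive definite. Hence $s\leqslant\dim U^\perp=n-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:kernels}, a finite family of $k$-planes at mutual distance
one is represented by an equidistant set $X\subset\R^m$ of rank at most $k+h$.
Subsets of $X$ are again equidistant, so $h$ rounds of
Proposition~\ref{prop:descent} cover $X$ by at most $(4h+5)^{hm}$ equidistant
sets of rank at most $k$. Lemma~\ref{lem:parallel} now gives
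\eqref{eq:new-bound}. An infinite family with a common positive distance
would, after rescaling, have finite subfamilies violating this bound.

The rest is arithmetic. The first inequality in \eqref{eq:old-bound} follows
from \eqref{eq:new-bound}, since $4h+5\leqslant32n$ and
$m\leqslant1+4+\cdots+4^{m-1}=(4^m-1)/3$. For the second, note that
$h<n\leqslant m\leqslant2^{m-1}$. Therefore $\binom nk(n-k+1)\leqslant2^{2m}$
and
\[
 h\log_2(32n)\leqslant(m-1)(m+4)\leqslant\tfrac32m(m+1)\leqslant3(2^m-1).
\]
The binary logarithm of the middle term of \eqref{eq:old-bound} is thus at
most $2m+(2^m-1)4^m$. This is at most $2^{3m}$, because $2m\leqslant4^m$.
\end{proof}

\section{Scope of the method and further questions}\label{sec:discussion}

Theorem~\ref{thm:cover} is sharp up to a factor $3^m$. The grid
$\{1,\ldots,D\}^m$ is defined by polynomials of degree $D$, and with
$Y_p=\{p\}$ all $D^m$ of the closures are needed to cover it.

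We do not expect \eqref{eq:new-bound} to be close to the truth. For lines with
$n\geqslant3$ it gives $n\,9^{2n-2}$, somewhat weaker than the bound of
\cite{SZ}. For $(k,n)=(c-1,2c-1)$, combining it with the product construction
of \cite{Li2} gives
\[
 7^{\lfloor c/2\rfloor}\leqslant\cN(c-1,2c-1)
 \leqslant(c+1)(4c+1)^{c^2(c-1)}.
\]
Two questions remain open to us. Is there an absolute constant $C$ with
$\cN(k,n)\leqslant C^n$ for all $k<n$? Does $\cN(k,n)$ grow only polynomially
in $n$ when $k\geqslant1$ is fixed?

\begin{thebibliography}{99}

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F.~Roy,
\emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, Berlin, 2006.

\bibitem{BLR}
S.~Boz\'oki, T.-L.~Lee, and L.~R\'onyai,
\emph{Seven mutually touching infinite cylinders},
Comput. Geom. \textbf{48} (2015), 87--93.

\bibitem{DHOST}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~R.~Thomas,
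\emph{The Euclidean distance degree of an algebraic variety},
Found. Comput. Math. \textbf{16} (2016), 99--149.

\bibitem{HJ}
B.~Hanzon and D.~Jibetean,
\emph{Global minimization of a multivariate polynomial using matrix methods},
J. Global Optim. \textbf{27} (2003), 1--23.

\bibitem{Hoefer}
R.~H\"ofer,
\emph{At most nine lines in Euclidean three-space have pairwise distance one},
arXiv:2606.22605.

\bibitem{KLMRS}
K.~Kitamura, M.~Liu, I.~Mati\'c, R.~Radoi\v{c}i\'c, and A.~Spomer,
\emph{Mutually touching cylinders: Littlewood's seven, and at most ten in
general}, arXiv:2610.26940.

\bibitem{Li1}
J.~Li, \emph{Finiteness of equidistant affine subspaces}, arXiv:2608.14837.

\bibitem{Li2}
J.~Li, \emph{Equidistant affine subspaces: explicit bounds, structural
reductions, transverse products, and fixed-codimension stability},
arXiv:2610.37421.

\bibitem{Littlewood}
J.~E.~Littlewood, \emph{Some Problems in Real and Complex Analysis},
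D.~C.~Heath, Lexington, MA, 1968.

\bibitem{RV}
M.-F.~Roy and N.~Vorobjov,
\emph{The complexification and degree of a semi-algebraic set},
Math. Z. \textbf{239} (2002), 131--142.

\bibitem{Seidenberg}
A.~Seidenberg, \emph{A new decision method for elementary algebra},
Ann. of Math. (2) \textbf{60} (1954), 365--374.

\bibitem{SZ}
J.~Solymosi and J.~Zahl,
\emph{On the number of pairwise touching cylinders in $\R^d$},
arXiv:2512.24595.

\end{thebibliography}

\end{document}
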